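# Bloch eigenfunctions on KAM tori: a short proof by monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asch and Knauf proved that, for a smooth periodic potential and in the semiclassical limit, all but a fraction $O(E^{-1/2})$ of the Bloch eigenfunctions of energy about $E$ are close to quasimodes carried by single KAM tori. We give a short proof that uses, besides the classical KAM theorem, only Fourier series and elementary spectral theory. It also gives more: asymptotically all KAM quasimodes are close to true eigenfunctions.

## 1. Introduction

Let $\mathcal L\subset\mathbb R^d$ be a lattice with dual lattice $\mathcal L^*$. Put $\mathbb T=\mathbb R^d/\mathcal L$ and $\mathbb T^*=\mathbb R^d/\mathcal L^*$, so that $|\mathbb T||\mathbb T^*|=(2\pi)^d$. Let $V\in C^\infty(\mathbb T,\mathbb R)$. For $k\in\mathbb T^*$ consider

$$H(k)=-\tfrac{\hbar^2}{2}\Delta+V\quad\text{on functions with }\ \psi(q+\ell)=e^{ik\cdot\ell}\psi(q),\quad \ell\in\mathcal L .$$

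Its eigenvalues, always counted with multiplicity, are $E_1(k)\le E_2(k)\le\cdots$, with normalized eigenfunctions $\psi_n(k)$. The group velocity is $v_n(k)=\hbar^{-1}\nabla E_n(k)$, or $0$ where this gradient does not exist. An *$\varepsilon$-quasimode* is a pair $(u,\lambda)$ with $\|u\|=1$, $\lambda\in\mathbb R$ and $\|(H(k)-\lambda)u\|\le\varepsilon$.

Fix $a<b$ with $b>0$, and let $I=[aE,bE]$ with $E$ large. Let $\mathcal P_I\subset T^*\mathbb T$ be the region where $\frac12|p|^2+V(q)\in I$, and let $\mathcal K_I\subset\mathcal P_I$ be the union of the KAM tori defined in Section 2.

### Previous results

The main theorem of Asch and Knauf [2, Theorem 4.1] concerns the KAM quasimodes of accuracy $\hbar^{2N}$, with $N>d+2$, that are spectrally isolated at scale $\hbar^N$. Each of these lies within $2\hbar^N$ of an eigenfunction. Let $M_\hbar$ be $(2\pi\hbar)^d$ times their number, averaged over $k$. They prove that, for some $\beta>0$,

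$$\operatorname{vol}\mathcal K_I-\operatorname{vol}(\mathcal P_I\setminus\mathcal K_I)-O(\hbar^\beta)\le M_\hbar\le\operatorname{vol}\mathcal K_I+O(\hbar^\beta).\tag{1}$$

They deduce [2, Theorem 5.3] that the quantum velocity distribution approaches the classical one up to $O(E^{-1/2})$. They had treated separable and ergodic systems in [1].

Beyond Pöschel's KAM theorem [7], their proof uses:

- Lazutkin's quasimodes on a neighbourhood of the Cantor set of tori, with a Whitney extension at every order [6];
- Lazutkin's count of the lattice points in that neighbourhood;
- a transversality estimate for each pair of quasi-energies;
- Weyl's law with a remainder uniform in $k$, followed by a pigeonhole argument for the unknown non-KAM eigenvalues.

The last step causes the loss in (1). I know of no other proof of the theorem. Later work of Gomes [3] and Gomes–Hassell [4] treats general KAM systems for almost every value of a perturbation parameter. Their conclusions are the failure of quantum ergodicity and, in dimension two, positive semiclassical mass on individual tori.

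### What is new

We use none of these four ingredients. Quasimodes are needed only on the tori themselves, and one operator inequality separates a quasi-energy from all competing eigenvalues at once, whether or not they come from tori. The proof is shorter, and it improves (1) to

$$M_\hbar=\operatorname{vol}\mathcal K_I+O(\hbar^\beta)$$

in the same range $N>d+2$. In particular, varying $k$ does lift near-degeneracies with the non-KAM spectrum, which [2, Section 2] regarded as out of reach.

The idea is visible for $V=0$. Relative to the plane wave of momentum $te$, where $|e|=1$, the other eigenvalues at the same $k$ are $\hbar t\,e\cdot m+\frac12\hbar^2|m|^2$ with $0\ne m\in\mathcal L^*$. After division by $t$, all of them are strictly decreasing in $t$. A single KAM torus provides global coordinates in which this remains true for $V\neq0$. Moreover, increasing $t$ preserves the Diophantine condition.

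Controlling spectral clustering by varying a parameter is an idea of [2] and of Hassell [5]. The way we count monotone eigenvalues is that of Wegner [9].

## 2. The classical input and the theorem

Fix $\tau>d-1$, put $R=2\sqrt{bE}$, and let

$$\Omega_\gamma=\{\omega\in\mathbb R^d:\ |\omega\cdot m|\ge\gamma\|m\|^{-\tau}\text{ for all }0\ne m\in\mathcal L^*\},$$

where $\|m\|$ is any fixed norm. Below, $\nabla S$ is the gradient in $q$ and $\Phi'$ is the Jacobian matrix in $q$.

**KAM theorem** (Pöschel [7]). *Given $r\in\mathbb N$ and a small $\eta>0$, there is $\gamma_0$ such that the following holds for $\gamma\ge\gamma_0$ and $E\ge E_0(\gamma)$. There are smooth real functions $K(P)$ and $S(P,q)$, defined for $|P|\le2R$, with $S-P\cdot q$ periodic in $q$ and of mean zero. The maps $\omega=\nabla_PK$ and $\Phi=\nabla_PS$ satisfy*

$$|\omega(P)-P|\le\gamma,\qquad\|\partial_P\omega-1\|\le\tfrac12,\qquad\|\Phi(P,\cdot)-\mathrm{id}\|_{C^r}\le\eta,\tag{2}$$

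*and $(P,\Phi(P,q))\mapsto(\nabla S(P,q),q)$ is a symplectic embedding. For $P$ in the set*

$$\mathcal C=\{P:\ \omega(P)\in\Omega_\gamma,\ |\omega(P)|\le R\},$$

*the Hamilton–Jacobi equation holds together with its $P$-derivative:*

$$\tfrac12|\nabla S|^2+V=K,\qquad\Phi'\,\nabla S=\omega.\tag{3}$$

This is Pöschel's theorem for $\frac12|p|^2+V/E$ with Diophantine constant $\gamma/\sqrt E$, with momenta scaled back by $\sqrt E$. Its small parameter, the perturbation divided by the square of the Diophantine constant, is $O(\gamma^{-2})$ independently of $E$. It is also the classical input of [2, Section 3], where our large constant $\gamma$ is called $c$. The mean-zero normalization is obtained by subtracting a function of $P$ from $S$.

For $P\in\mathcal C$, the graph of $\nabla S(P,\cdot)$ is an invariant torus of energy $K(P)$. Along its orbits $\Phi$ moves with constant velocity $\omega(P)$, so $\omega(P)$ is their asymptotic velocity. Put

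$$\mathcal J=\{P\in\mathcal C:\ K(P)\in I\},$$

and let $\mathcal K_I$ be the union of the corresponding tori. Then $\operatorname{vol}\mathcal K_I=|\mathbb T||\mathcal J|$.

We recall the usual volume estimate. Evaluating (3) at a critical point of $S-P\cdot q$ gives $|K-\frac12|P|^2|\le\|V\|_\infty$ on $\mathcal C$. The free volume

$$\mathcal V=|\mathbb T|\,\big|\{P:\tfrac12|P|^2\in I\}\big|=\mathrm{const}\cdot E^{d/2}$$

changes by $O(E^{(d-1)/2})$ when the endpoints of $I$ move by $O(1)$. The slabs excluded from $\Omega_\gamma$ occupy a measure at most $C\gamma R^{d-1}\sum_{m\neq0}|m|^{-\tau-1}$ in the ball of radius $R$. By (2), therefore,

$$\operatorname{vol}\mathcal K_I=\mathcal V+O(E^{(d-1)/2}),\qquad\operatorname{vol}\mathcal P_I=\mathcal V+O(E^{(d-1)/2}).\tag{4}$$

Each action $P$ belongs to exactly one quasimomentum, $k(P)=P/\hbar\bmod\mathcal L^*$. Writing $\mathbb E_k$ for the average over $\mathbb T^*$, we have the exact identity

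$$(2\pi\hbar)^d\ \mathbb E_k\sum_{P:\,k(P)=k}F(P)=|\mathbb T|\int F(P)\,dP.\tag{5}$$

**Theorem 1.** *Fix $\gamma$ large, independently of $E$. Let $E$ be large, let $N>d+2$ be an integer, and let $\hbar$ be small. For $P\in\mathcal J$, let $(u_P,\lambda_P)$ be the WKB quasimode of $H(k(P))$ of accuracy $\hbar^{2N}$ on the torus $P$, constructed in (10) below. There is a measurable set $\mathcal G\subset\mathcal J$ with*

$$|\mathcal J\setminus\mathcal G|=O(\hbar^{N-d-2})$$

*such that the following holds for $P\in\mathcal G$ and $k=k(P)$.*

**(a)** *Exactly one eigenvalue $E_n(k)$, with $n=n(P)$, lies within $5\hbar^N$ of $\lambda_P$. For a suitable phase of $\psi_n(k)$,*
$$|E_n(k)-\lambda_P|\le\hbar^{2N},\qquad\|\psi_n(k)-u_P\|\le2\hbar^N.$$

**(b)** *$E_n(k)=K(P)+O(\hbar^2)$ and $v_n(k)=\omega(P)+O(\hbar^2)$.*

**(c)** *The map $P\mapsto(n(P),k(P))$ is injective on $\mathcal G$.*

Estimates as $\hbar\to0$ are uniform in $P$, but their constants may depend on $E$ and $N$. Section 4 derives both theorems of [2] in their original form.

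## 3. Proof of Theorem 1

Write $\langle\cdot\rangle$ for the mean over $\mathbb T$, and use it to define the $L^2$ inner product $(\cdot,\cdot)$. Fix an integer $\sigma>\tau+d$ and take $r=2\sigma+4$. The constants $\eta$ and $\gamma$ will be fixed in Step 4.

For $P\in\mathcal C$, the map $\Phi=\Phi(P,\cdot)$ is a diffeomorphism of $\mathbb T$. Put

$$D=\nabla S\cdot\nabla,\qquad L=-i\omega\cdot\nabla,\qquad\rho=\det\Phi',\qquad[F]=\langle\rho F\rangle.$$

By (3), $D(f\circ\Phi)=(\omega\cdot\nabla f)\circ\Phi$. By Fourier series, $L$ is invertible on smooth functions of mean zero, and $L^{-1}:C^{j+\sigma}\to C^j$ has norm at most $C_j/\gamma$. Hence, for smooth periodic $F$,

$$[DF]=0,\qquad\|F-[F]\|_{C^j}\le C\gamma^{-1}\|DF\|_{C^{j+\sigma}}\quad(j+\sigma\le r),\tag{6}$$

with $C$ independent of $P$, $E$ and $\gamma$. The first identity says that $\operatorname{div}(\rho\nabla S)=0$. Applied to $F=q-\Phi$, it gives $[\nabla S]=\omega$.

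### Step 1. An exact normal form

The map

$$Uf=e^{iS/\hbar}\sqrt\rho\ f\circ\Phi$$

is unitary from $L^2(\mathbb T)$ onto the Hilbert space of $H=H(k(P))$. By (3),

$$e^{-iS/\hbar}He^{iS/\hbar}=K-i\hbar\big(D+\tfrac12\Delta S\big)-\tfrac{\hbar^2}2\Delta.$$

Since $\operatorname{div}(\rho\nabla S)=0$, we have $(D+\frac12\Delta S)\sqrt\rho=0$. Integration by parts gives

$$\|\nabla(\sqrt\rho F)\|^2=\big\langle\rho|\nabla F|^2-\sqrt\rho\,(\Delta\sqrt\rho)|F|^2\big\rangle.$$

Changing variables by $\Phi$, we obtain

$$U^*HU=K+\hbar L+\hbar^2B,\qquad B=-\tfrac12\operatorname{div}(g\nabla)+W,\tag{7}$$

where

$$g\circ\Phi=\Phi'\Phi'^{\,T},\qquad W\circ\Phi=-\frac{\Delta\sqrt\rho}{2\sqrt\rho}.\tag{8}$$

There is no remainder in (7). It describes the whole spectrum of $H$, including states far from the torus.

### Step 2. Quasimodes

Apply Rayleigh–Schrödinger perturbation theory to $L+\hbar B$. Start with $f_0=1$ and define

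$$\mu_j=\langle Bf_j\rangle,\qquad f_{j+1}=L^{-1}\Big(\sum_{i=0}^j\mu_if_{j-i}-Bf_j\Big).\tag{9}$$

The bracket has mean zero because $f_1,\dots,f_j$ do. All terms are smooth, and they depend continuously on $P$ in the compact set $\mathcal C$. Set

$$f=\sum_{j=0}^{2N-1}\hbar^jf_j,\qquad\mu=\sum_{j=0}^{2N-2}\hbar^j\mu_j,\qquad u_P=\frac{Uf}{\|f\|},\qquad\lambda_P=K+\hbar^2\mu.\tag{10}$$

By (7) and (9), $(H-\lambda_P)u_P=O(\hbar^{2N+1})$. Self-adjointness gives $\operatorname{Im}\lambda_P=O(\hbar^{2N+1})$. As $\lambda_P$ is a polynomial in $\hbar$ of degree at most $2N$, it is real. So $(u_P,\lambda_P)$ is an $\hbar^{2N}$-quasimode for small $\hbar$. The recursion (9) is the usual hierarchy of transport equations written in angle variables, so on $\mathcal J$ these are the quasimodes used in [2].

The function $f_1=L^{-1}(\langle W\rangle-W)$ is purely imaginary. Thus $F=f\circ\Phi$ satisfies $|F|^2=1+O(\hbar^2)$ and $\nabla F=O(\hbar)$. It follows that

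$$(u_P,-i\hbar\nabla u_P)=\frac{\big[\,|F|^2\nabla S+\hbar\operatorname{Im}(\bar F\nabla F)\big]}{[\,|F|^2]}=\omega(P)+O(\hbar^2).\tag{11}$$

### Step 3. Moving along a ray of frequencies

Fix a unit vector $e$. The set $\{t\in(0,R]:te\in\Omega_\gamma\}$ is either empty or an interval $[t_e,R]$, and $t_e$ has a positive lower bound independent of $e$. On this interval define $P(t)\in\mathcal C$ by $\omega(P(t))=te$. A dot will denote $t\,\partial_t$, so that $\dot\omega=\omega$.

**Lemma.** *$\|\dot\Phi\|_{C^3}\le C\gamma^{-2}$, where $C$ depends only on $V$, $\mathcal L$ and $\tau$.*

*Proof.* We solve the two linear equations familiar from a KAM step (compare [8]). Put $\xi=\dot P-P$. Then

$$w=\dot S-S-\xi\cdot\Phi$$

is periodic. From (3) we have $D\dot S=\dot K$, $DS=2(K-V)$ and $D\Phi=\omega$. Hence $Dw-2V$ is constant, and taking means shows that $Dw=2(V-[V])$. By (6),

$$\|\nabla w\|_{C^{\sigma+3}}\le C/\gamma.$$

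Differentiating the second equation in (3) gives $D\dot\Phi+\Phi'\nabla\dot S=\omega=\Phi'\nabla S$. That is,

$$D\dot\Phi=-\Phi'\Phi'^{\,T}\xi-\Phi'\nabla w.$$

Taking means gives $[\Phi'\Phi'^{\,T}]\xi=-[\Phi'\nabla w]$. Since $\Phi'$ is close to the identity, $|\xi|\le C/\gamma$. Therefore $\|D\dot\Phi\|_{C^{\sigma+3}}\le C/\gamma$, and (6) yields

$$\|\dot\Phi-[\dot\Phi]\|_{C^3}\le C\gamma^{-2}.$$

Finally, $\langle\dot\Phi\rangle=0$ by the normalization of $S$, so the constant $[\dot\Phi]$ obeys the same bound. ∎

By (2), (8), the lemma and the chain rule,

$$|g-1|+|W|\le C\eta,\qquad|\dot g|+|\dot W|\le C\gamma^{-2},\tag{12}$$

again with $C$ depending only on $V$, $\mathcal L$ and $\tau$.

Along the ray, $L^{-1}$ is $t^{-1}$ times a fixed operator. We may therefore differentiate (9), and induction bounds $\dot f_j$ and $\dot\mu_j$ uniformly in $e$ and $t$. Since $\mu_0=\langle W\rangle$,

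$$\mu=\langle W\rangle+O(\hbar),\qquad\dot\mu=\langle\dot W\rangle+O(\hbar).\tag{13}$$

### Step 4. Monotonicity

**Proposition.** *For $0<s\le1$, let $\mathcal B_s$ be the set of $P\in\mathcal C$ for which $H(k(P))$ has at least two eigenvalues within $s$ of $\lambda_P$. Then $|\mathcal B_s|\le Cs\hbar^{-d-2}$.*

*Proof.* The set $\mathcal B_s$ is closed, by continuity. Work on one ray, and let $T_t$ be the compression of

$$\frac{U^*(H-\lambda_P)U}{t\hbar^2}=-\frac i\hbar\,e\cdot\nabla+\frac{B-\mu}t$$

to functions of mean zero. It is self-adjoint with compact resolvent, and its form domain is the mean-zero part of $H^1(\mathbb T)$ for every $t$. Denote its eigenvalues by $\kappa_1(t)\le\kappa_2(t)\le\cdots$.

The first term on the right does not depend on $t$. Thus, for $y$ in the form domain,

$$t^2\frac d{dt}(y,T_ty)=\Big\langle\tfrac12\overline{\nabla y}\cdot(\dot g-g)\nabla y+(\dot W-W-\dot\mu+\mu)|y|^2\Big\rangle.$$

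Since $y$ has mean zero, $\|\nabla y\|^2\ge c_0\|y\|^2$, where $c_0=\min_{0\ne m\in\mathcal L^*}|m|^2$. Using (12), fix $\eta$ small and then $\gamma$ large, independently of $E$, so that $\dot g-g\le-\frac12$ and $|W|+|\dot W|\le c_0/20$. By (13), for small $\hbar$,

$$t^2\frac d{dt}(y,T_ty)\le-\frac14\|\nabla y\|^2+\frac{c_0}8\|y\|^2\le-\frac{c_0}8\|y\|^2.$$

The min–max principle now gives, for every $n$,

$$\kappa_n(t')\le\kappa_n(t)-\frac{c_0}{8R^2}(t'-t)\qquad(t'\ge t).\tag{14}$$

Suppose that $P(t)\in\mathcal B_s$. The span of the two eigenfunctions contains a unit vector $Uy$ with $\langle y\rangle=0$. This vector satisfies $\|T_ty\|\le s/(t\hbar^2)$, so

$$|\kappa_n(t)|\le Cs\hbar^{-2}\quad\text{for some }n.\tag{15}$$

For each $n$, (14) shows that (15) holds on a set of $t$ of measure at most $Cs\hbar^{-2}$.

Only $O(\hbar^{-d})$ indices can occur in (15). Indeed, Cauchy–Schwarz gives $(y,T_ty)\ge c\|\nabla y\|^2-C\hbar^{-2}\|y\|^2$. Comparison with the flat Laplacian then gives $\kappa_n(t)\ge cn^{2/d}-C\hbar^{-2}$.

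So $\omega(\mathcal B_s)$ meets each ray in a set of measure at most $Cs\hbar^{-d-2}$, uniformly in $e$. Integrate in polar coordinates and use that $\omega^{-1}$ is Lipschitz. ∎

### Step 5. Conclusion

Recall two consequences of the eigenfunction expansion of an $\varepsilon$-quasimode $(u,\lambda)$. First, some eigenvalue lies within $\varepsilon$ of $\lambda$. Second, if exactly one eigenvalue lies within $s$ of $\lambda$, then the component of $u$ orthogonal to its eigenfunction $\psi$ has norm at most $\varepsilon/s$. For a suitable phase of $\psi$, this gives

$$\|u-\psi\|\le2\varepsilon/s.\tag{16}$$

Take $\mathcal G=\mathcal J\setminus\mathcal B_{5\hbar^N}$. The proposition gives the bound on $|\mathcal J\setminus\mathcal G|$, and (a) follows from these two facts.

The energy estimate in (b) follows from (a) and (10). Since $E_n(k)$ is simple, the Hellmann–Feynman formula gives $v_n(k)=(\psi_n,-i\hbar\nabla\psi_n)$. Both $\|\hbar\nabla\psi_n\|$ and $\|\hbar\nabla u_P\|$ are bounded, because the energies are. By (a), $v_n(k)$ therefore differs from (11) by $O(\hbar^N)$. This proves (b).

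If $P\ne P'$ and $k(P)=k(P')$, then $|P-P'|\ge\sqrt{c_0}\,\hbar$. By (2), $|\omega(P)-\omega(P')|\ge\frac12\sqrt{c_0}\,\hbar$. For $P,P'\in\mathcal G$ and small $\hbar$, part (b) shows that the two group velocities differ, so $n(P)\ne n(P')$. This proves (c). ∎

## 4. The theorems of Asch and Knauf

### Isolated quasimodes

In [2], quasimodes are also attached to the actions within $\hbar^\alpha$ of $\mathcal J$. These extra labels play no part in our argument, and we may allow them to carry arbitrary quasimodes.

Fix $\alpha>0$ and any measurable set $\mathcal J'$ with

$$\mathcal J\subset\mathcal J'\subset\{P:\operatorname{dist}(P,\mathcal J)\le\hbar^\alpha\}.$$

To each $P\in\mathcal J'\setminus\mathcal J$ attach, measurably, any $\hbar^{2N}$-quasimode $(u_P,\lambda_P)$ of $H(k(P))$. The setting of [2] corresponds to the largest choice of $\mathcal J'$, with labels $\ell^*\in\mathcal L^*$ related to ours by $P=\hbar(\ell^*+k)$.

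Put $\Lambda(k)=\{P\in\mathcal J':k(P)=k\}$. As in [2], let $\mathcal F\Lambda(k)$ consist of those $P\in\Lambda(k)$ for which

- $|\lambda_P-\lambda_{P'}|>2\hbar^N$ for every other $P'\in\Lambda(k)$, and
- exactly one eigenvalue of $H(k)$ lies within $\hbar^N$ of $\lambda_P$.

The quantity in (1) is $M_\hbar=(2\pi\hbar)^d\,\mathbb E_k\,\#\mathcal F\Lambda(k)$.

**Corollary 2** (sharpening [2, Theorem 4.1]). *For $P\in\mathcal F\Lambda(k)$, the corresponding eigenfunction, with a suitable phase, lies within $2\hbar^N$ of $u_P$. With*

$$\beta=\min\Big\{N-d-2,\ \alpha\Big(1-\frac d{\tau+1}\Big)\Big\}>0,$$

*and for all $E$ above a threshold $E_{\rm th}$,*

$$M_\hbar=\operatorname{vol}\mathcal K_I+O(\hbar^\beta),\qquad\Big|\frac{M_\hbar}{\operatorname{vol}\mathcal P_I}-1\Big|\le\sqrt{\frac{E_{\rm th}}E}+O(\hbar^\beta).$$

*Proof.* The first assertion is (16).

By (a) and (c), the quasi-energies of distinct labels in $\Lambda(k)\cap\mathcal G$ differ by more than $5\hbar^N-\hbar^{2N}>4\hbar^N$. So each label in $\Lambda(k)\setminus\mathcal G$ can exclude at most one of them from $\mathcal F\Lambda(k)$. Hence

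$$0\le\#\Lambda(k)-\#\mathcal F\Lambda(k)\le2\,\#(\Lambda(k)\setminus\mathcal G).$$

Averaging with (5) gives

$$M_\hbar=\operatorname{vol}\mathcal K_I+O\big(|\mathcal J\setminus\mathcal G|+|\mathcal J'\setminus\mathcal J|\big).$$

It remains to bound $|\mathcal J'\setminus\mathcal J|$. Put $\varepsilon=\hbar^\alpha$ and let $P\in\mathcal J'\setminus\mathcal J$. Then $|\omega(P)|<R$, so there are two possibilities.

- $K(P)\notin I$. Then $K(P)$ is within $C\varepsilon$ of an endpoint of $I$. Since $|\nabla_PK|$ is bounded below near $\mathcal J$, these $P$ have measure $O(\varepsilon)$.
- $\omega(P)\notin\Omega_\gamma$. Then $\omega(P)$ lies in one of the excluded slabs, within $C\varepsilon$ of its boundary. These $P$ have measure at most
$$C\sum_{m\ne0}\min(\varepsilon,|m|^{-\tau-1})=O\big(\varepsilon^{1-d/(\tau+1)}\big).$$

This proves the asymptotic formula. The last inequality follows from it and (4). ∎

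### Velocity distributions

Let $m_\hbar$ be $(2\pi\hbar)^d$ times the product of counting measure on $\mathbb N$ and normalized Haar measure on $\mathbb T^*$. Let $\nu^\hbar$ be its image under $(n,k)\mapsto(E_n(k),v_n(k))$. Let $\nu$ be the image of Liouville measure under the map that assigns to a phase point its energy and asymptotic velocity.

**Corollary 3** ([2, Theorem 5.3]). *Let $\chi$ be continuous with compact support in $\mathbb R^{d+1}$, and put $\chi_E(x,v)=E^{-d/2}\chi(x/E,v/\sqrt E)$. Then, as $E\to\infty$,*

$$\limsup_{\hbar\to0}\Big|\int\chi_E\,d\nu^\hbar-\int\chi_E\,d\nu\Big|=O(E^{-1/2}).$$

*Proof.* Choose $a,b$ so that $\operatorname{supp}\chi\subset[a,b]\times\mathbb R^d$, and take $N=d+3$. By (c) and (5), the map $P\mapsto(n(P),k(P))$ carries $|\mathbb T|\,dP$ on $\mathcal G$ to the restriction of $m_\hbar$ to its image $X$. By (b), the contribution of $X$ to $\int\chi_E\,d\nu^\hbar$ tends to

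$$|\mathbb T|\int_{\mathcal J}\chi_E(K(P),\omega(P))\,dP.$$

This is exactly the contribution of $\mathcal K_I$ to $\int\chi_E\,d\nu$.

Since $|\chi_E|\le E^{-d/2}\|\chi\|_\infty$, it suffices to show that the remaining mass with energy in $I$ is $O(E^{(d-1)/2})$ on both sides. On the classical side this is (4).

On the quantum side, let $Y=\{(n,k):\operatorname{dist}(E_n(k),I)\le1\}$, which contains $X$ for small $\hbar$. By min–max, $E_n(k)$ is within $\|V\|_\infty$ of the $n$-th free eigenvalue. The free eigenvalues are the numbers $\frac12|P|^2$ with $k(P)=k$, so (5) gives

$$m_\hbar(Y)\le\mathcal V+O(E^{(d-1)/2})$$

uniformly in $\hbar$. Since $m_\hbar(X)=|\mathbb T||\mathcal G|\to\operatorname{vol}\mathcal K_I$, estimate (4) yields $\limsup_{\hbar\to0}m_\hbar(Y\setminus X)=O(E^{(d-1)/2})$. ∎
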